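\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{structure}{Structure of the article}
\numberwithin{equation}{section}

\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[An explicit wandering domain with both grand orbit relations]{An explicit wandering domain with discrete and indiscrete grand orbit relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Evdoridou, Fagella, Geyer and Pardo-Sim\'on proved that discrete and indiscrete grand orbit relations can occur in the same wandering domain of an entire function, away from the closure of the singular grand orbits. We give an elementary proof of their theorem by writing down such a function. The argument rests on Taylor's formula and the theorems of Rouch\'e and Montel. It needs neither quasiconformal surgery nor approximation theory.
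\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function, with iterates $f^n$. Its \emph{Fatou set} $F(f)$ is the largest open set on which the iterates are a normal family. A component $U$ of $F(f)$ is a \emph{wandering domain} if the sets $f^n(U)$, $n\ge0$, lie in pairwise different components. We refer to \cite{Ber93} for background.

The \emph{grand orbit} $\GO(z)$ of a point $z$ consists of all $z'$ such that $f^n(z)=f^m(z')$ for some $n,m\ge0$. For a set $W$, we write $\GO(W)$ for the union of the grand orbits that meet $W$. The \emph{grand orbit relation} on $V=\GO(W)$ is called \emph{discrete} if every grand orbit in $V$ is a discrete set, and \emph{indiscrete} if at least one is not.

\subsection*{Motivation and statement of results}

Let $S(f)$ be the closure of the set of critical and finite asymptotic values of $f$, let $\Per(f)$ be the set of periodic points, and put
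\[
  \widehat F(f):=\C\setminus\overline{\GO(S(f)\cup\Per(f))}.
\]
In the theory of McMullen and Sullivan \cite{McMS98}, adapted to entire functions by Fagella and Henriksen \cite{FH09}, the grand orbit of each component of $\widehat F(f)$ gives one factor of the Teichm\"uller space of $f$. The form of that factor depends on whether the relation is discrete. Each type is realized in some wandering domain \cite{FH09}.

The main result of Evdoridou, Fagella, Geyer and Pardo-Sim\'on \cite[Theorem~B]{EFGP26} is that a single simply connected wandering domain can contain components of $\widehat F(f)$ of both types. Their proof develops a quasiconformal surgery that inserts a sequence of Blaschke products into an orbit of wandering domains. Evdoridou, Mart\'i-Pete and Rempe \cite{EMR26} list a second proof among the applications of their realization theorem for wandering dynamics. That theorem is based on Runge approximation and on a construction of conjugacies between non-autonomous systems. Both routes pass through a general existence theorem, and neither gives a formula for $f$.

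We prove \cite[Theorem~B]{EFGP26} in the following explicit form.

\begin{mainthm}[An explicit example of coexistence]
Let $0<t\le10^{-3}$. Then
\begin{equation}\label{eq:f}
  f(z):=z+\pi(1+\cos z)-\sin z+\frac{1-\cos z}{8}\sum_{n=0}^\infty\frac{t^{2^n}}{z-2\pi n}
\end{equation}
is a transcendental entire function, and $0$ lies in a simply connected wandering domain $U$ of $f$. The punctured disk $\{0<|z|<t/64\}$ and the annulus $\{t<|z|<1/20\}$ lie in different components $W_1$ and $W_2$ of $U\cap\widehat F(f)$, and the following hold.
\begin{enumerate}[\rm (a)]
\item The grand orbit relation on $V_1=\GO(W_1)$ is discrete. In fact, no grand orbit accumulates at a point of $V_1$.
\item The grand orbit relation on $V_2=\GO(W_2)$ is indiscrete. In fact, each point of the annulus is an accumulation point of its own grand orbit.
\end{enumerate}
\end{mainthm}

The idea is as follows. Without the series, \eqref{eq:f} has an orbit of critical points $0\mapsto2\pi\mapsto4\pi\mapsto\cdots$. The series keeps this orbit, but changes the derivative at $2\pi n$ from $0$ to $\eps_n=t^{2^n}/16$. It is too small to create new critical points or asymptotic values. In the coordinates $u=(z-2\pi n)/\eps_n$, every step along the orbit resembles the same polynomial $u\mapsto(u-\frac\pi2u^2)/16$. Our punctured disk plays the role of the basin of $0$ for this polynomial, and our annulus that of the basin of $\infty$. This picture is only a guide: the proof works with direct estimates and constructs no conjugacy.

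The idea of imitating a polynomial on larger and larger disks is due to McMullen, and underlies the example in \cite{EFGP26}. The unperturbed map is a variant of the classical examples of Herman and Baker, such as $z+\sin z+2\pi$; see \cite{Ber93}. The series is a classical interpolation series for functions of exponential type; see, e.g., \cite{Vaa85}. Derivatives along a wandering orbit were perturbed by quasiconformal methods in \cite{FvS23}, and a quadratic rescaling limit for an explicit wandering domain appears in \cite{Don24}. What we add is the choice of \eqref{eq:f} and its direct analysis. We use no result from these papers, and we do not recover the general realization theorems of \cite{EFGP26,EMR26}.

\begin{structure}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:singular} we locate the singular values of $f$. In Section~\ref{sec:wandering} we describe the wandering domain and show that the punctured disk and the annulus lie in $\widehat F(f)$. Section~\ref{sec:coexistence} determines the two grand orbit relations.
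\end{structure}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $z=x+iy$ and $\D_r:=\{|z|<r\}$. Since $|\sin z|^2=\sin^2x+\sinh^2y$ and $|\cos z|^2=\cos^2x+\sinh^2y$, both $|\sin z|$ and $|\cos z|$ lie between $|\sinh y|$ and $\cosh y$.

Throughout, $0<t\le10^{-3}$ is fixed, and
\[
  r:=\tfrac1{20},\qquad b:=2\arctan\pi,\qquad
  B_k:=2\pi k+\D_r,\qquad B_k':=b+B_k\qquad(k\in\Z).
\]
These disks have pairwise disjoint closures. We set $\eps_n:=t^{2^n}/16$ for $n\ge0$, so that $\eps_{n+1}=16\eps_n^2$, and $\eps_k:=0$ for $k<0$.

\subsection{Normal families}
We use the following classical result; see, e.g., \cite[\S3]{Mil06}.

\begin{thm}[Montel]\label{thm:montel}
A family of holomorphic functions on a domain that all omit the same two complex values is normal.
\end{thm}

We also use Vitali's principle: if a normal sequence on a domain tends to a constant (possibly $\infty$) on a nonempty open subset, then it does so locally uniformly on the whole domain. This is the identity theorem applied to the limit functions.

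\section{The function and its singular values}\label{sec:singular}

Write \eqref{eq:f} as $f=g+p$, where
\[
  g(z):=z+\pi(1+\cos z)-\sin z,\qquad
  p(z):=\sum_{n\ge0}\eps_nK(z-2\pi n),
\]
and
\[
  K(z):=\frac{2(1-\cos z)}{z}=2\int_0^1\sin(sz)\,ds.
\]
The integral shows that $K$ and all its derivatives are bounded in modulus by $2\cosh y$. As $2\sum\eps_n<t$, the function $p$ is entire and
\begin{equation}\label{eq:p}
  |p(z)|,\ |p'(z)|,\ |p''(z)|\le t\cosh y\qquad(z\in\C).
\end{equation}
The function $g(z)-z$ has period $2\pi$, and the half-angle formulas give
\begin{equation}\label{eq:g}
  g(z)-z=-2\sqrt{1+\pi^2}\,\cos\frac z2\,\sin\frac{z-b}2,\qquad
  g'(z)=2\sqrt{1+\pi^2}\,\sin\frac z2\,\sin\frac{z-b}2.
\end{equation}
So the zeros of $g'$ are simple and are the centers of the disks $B_k$ and $B_k'$, and $g$ fixes the center of each $B_k'$. Finally, $K(0)=0$, $K'(0)=1$, and $K$ has double zeros at the other multiples of $2\pi$. Hence
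\begin{equation}\label{eq:orbit}
  f(2\pi k)=2\pi(k+1),\qquad f'(2\pi k)=\eps_k\qquad(k\in\Z).
\end{equation}

\begin{lemma}[Global properties of $f$]\label{lem:global}
The function $f$ is transcendental and satisfies the following.
\begin{enumerate}[\rm (a)]
\item $|f''+\pi|<1/10$ on $B_k$, and $f(B_k')\subset B_k'$, for all $k\in\Z$.
\item Each of the disks $B_k$ and $B_k'$ contains exactly one critical point of $f$, and there are no other critical points.
\item $S(f)$ is the set of critical values of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $g''(z)=\sin z-\pi\cos z$. So on $B_k$, by \eqref{eq:p},
\[
  |f''+\pi|\le\sinh r+\pi(\cosh r-1)+t\cosh r<\tfrac1{10}.
\]
On $B_k'$ we have $|g''|<5$, and Taylor's formula at the center gives
\[
  |f(z)-(b+2\pi k)|\le\tfrac52r^2+t\cosh r<r.
\]

(b) Let $z$ lie outside all the open disks, and choose $k$ with $|x-2\pi k|\le\pi$. Then $|\sin\frac z2|^2\ge(x-2\pi k)^2/\pi^2+y^2/4\ge r^2/\pi^2$, and therefore
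\[
  \cosh y=1+2\sinh^2\tfrac y2\le\bigl(\pi^2/r^2+2\bigr)\bigl|\sin\tfrac z2\bigr|^2\le4000\,\bigl|\sin\tfrac z2\bigr|^2.
\]
The same holds with $z-b$ in place of $z$. Taking the geometric mean and using \eqref{eq:g}, we get $\cosh y<1000\,|g'(z)|$. Thus $|p'(z)|<|g'(z)|$, and in particular $f'(z)\ne0$. Rouch\'e's theorem on each disk completes the proof of (b).

(c) The estimate
\[
  |f(z)|\ge\pi|\sinh y|-(1+t)\cosh y-|z|-\pi
\]
shows that $|f|$ grows exponentially with $|y|$ in every vertical strip. In particular, $f$ is transcendental. On the lines $x\in\pi\Z$, the value $\sin z$ is purely imaginary and $\cos z=\pm\cosh y$. By \eqref{eq:p}, it follows that
\[
  \re f(z)\ge x\quad\text{if }x\in2\pi\Z,\qquad
  \re f(z)\le x+\pi\quad\text{if }x\in\pi+2\pi\Z.
\]
A curve on which $f$ is bounded cannot meet the lines of the first kind far to the right, or those of the second kind far to the left. So it stays in a vertical strip, and is therefore bounded. Hence $f$ has no finite asymptotic value. By (b), $f(z)-z$ is bounded on the set of critical points, so the critical values have no finite accumulation point.
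\end{proof}

\section{The wandering domain}\label{sec:wandering}

We use local coordinates along the orbit \eqref{eq:orbit}. For $k\in\Z$ and $n\ge0$, let
\[
  f_k(w):=f(2\pi k+w)-2\pi(k+1),\qquad
  \Phi_n(z):=f^n(z)-2\pi n=f_{n-1}\circ\dots\circ f_0(z).
\]
Let $c_k$ be the critical point of $f_k$ in $\D_r$. For $n\ge0$, define two disjoint subsets of $\D_r$ by
\[
  D_n:=\{|w|<\eps_n/4\},\qquad A_n:=\{16\eps_n<|w|<r\}.
\]
The punctured disk and the annulus of the Main Theorem are $D_0\setminus\{0\}$ and $A_0$.

\begin{lemma}[Local estimates]\label{lem:local}
For all $k\in\Z$ and $n\ge0$, the following hold.
\begin{enumerate}[\rm (a)]
\item $|f_k(w)|\le|w|/2$ on $\D_r$. In particular, $f(B_k)\subset B_{k+1}$.
\item $\eps_k/4\le|c_k|\le\eps_k/3$, and $c_k$ is the only preimage of $f_k(c_k)$ under $f_k$ in $\D_r$.
\item If $|w|\le\eps_n$, then $|f_n(w)|/\eps_{n+1}\le\frac3{16}|w|/\eps_n$. In particular, $f_n(D_n\cup\{c_n\})\subset D_{n+1}$. Moreover, $f_n$ is injective on $D_n$.
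\item $f_n(A_n)\subset A_{n+1}$, and $|wf_n'(w)/f_n(w)|\ge4/3$ on $A_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in\D_r$, Taylor's formula with integral remainder and \eqref{eq:orbit} give
\[
  f_k'(w)=\eps_k+\alpha w,\qquad
  f_k(w)=\eps_kw+\tfrac12\beta w^2,\qquad
  f_k(w)=f_k(c_k)+\tfrac12\gamma(w-c_k)^2,
\]
where $\alpha,\beta,\gamma$ are weighted averages of $f_k''$ along segments in $\D_r$. By Lemma~\ref{lem:global}(a) they lie within $1/10$ of $-\pi$, so their moduli are between $3$ and $4$.

Part (a) holds because $\eps_k+2r<1/2$. Part (b) follows from the first formula at $w=c_k$ and from the third formula.

If $|w|\le\eps_n$, then $|f_n(w)|\le3\eps_n|w|$, which is the inequality in (c). On $D_n$ we have $|f_n'-\eps_n|<\eps_n$, so $\re f_n'>0$. Integrating along segments shows that $f_n$ is injective there.

If $w\in A_n$, then $\eps_n<|w|/16$. Hence $|f_n(w)|\ge|w|^2>(16\eps_n)^2=16\eps_{n+1}$, which together with (a) gives $f_n(w)\in A_{n+1}$. Moreover,
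\[
  \left|\frac{wf_n'(w)}{f_n(w)}\right|\ge\frac{3-\frac1{16}}{2+\frac1{16}}>\frac43.\qedhere
\]
\end{proof}

\begin{lemma}[The wandering domain]\label{lem:wandering}
The disk $\D_r$ lies in a simply connected wandering domain $U$ of $f$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}(a), the functions $f^n-2\pi(n+k)$ tend to $0$ uniformly on $B_k$. So $B_k$ lies in a Fatou component $U_k$, with $f(U_k)\subset U_{k+1}$ and $f^n\to\infty$ on $U_k$. In particular, no orbit starting in $U_k$ enters one of the invariant disks $B_j'$. Thus the functions $f^n-2\pi(n+k)$ omit the disk $B_0'$ on $U_k$. By Montel's theorem and Vitali's principle,
\[
  f^n-2\pi n\to2\pi k\quad\text{locally uniformly on }U_k.
\]
Hence the $U_k$ are pairwise different, and $U:=U_0$ is wandering.

On any Jordan curve in $U$ we have $\Phi_n\to0$ uniformly. By the maximum principle, the same is true inside the curve. So the inside lies in $F(f)$, and hence in $U$. Therefore $U$ is simply connected.
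\end{proof}

\begin{lemma}[Avoiding the singular grand orbits]\label{lem:avoid}
The sets $D_0\setminus\{0\}$ and $A_0$ lie in $\widehat F(f)$.
\end{lemma}

\begin{proof}
Both sets are open, so it is enough to show that they do not meet $\GO(S(f)\cup\Per(f))$. Let $z\in\D_r$ belong to this set. The orbit of $z$ is unbounded, whereas periodic points and points of the disks $B_j'$ have bounded orbits. By Lemma~\ref{lem:global}, it follows that $f^n(z)=f^m(2\pi k+c_k)$ for some $k\in\Z$ and $n,m\ge1$. The two sides lie in $B_n$ and $B_{k+m}$, so $n=k+m$ and
\begin{equation}\label{eq:meet}
  \Phi_n(z)=f_{n-1}\circ\dots\circ f_k(c_k).
\end{equation}
We now apply Lemma~\ref{lem:local}. If $k<0$, then $c_k=0$ and the right-hand side is $0$. If $k\ge0$, the right-hand side lies in $D_n$. Since $\Phi_n(A_0)\subset A_n$, in both cases $z\notin A_0$.

Suppose that $z\in D_0$. If $k<0$, then $z=0$, because $\Phi_n$ is injective on $D_0$ and fixes $0$. If $k\ge0$, then $f_k(\Phi_k(z))$ and $f_k(c_k)$ both lie in $D_{k+1}$, where the remaining composition in \eqref{eq:meet} is injective. So these two points are equal, and Lemma~\ref{lem:local}(b) gives $\Phi_k(z)=c_k$. This is impossible, since $\Phi_k(z)\in D_k$ and $|c_k|\ge\eps_k/4$.
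\end{proof}

\section{Coexistence of the two grand orbit relations}\label{sec:coexistence}

\begin{proof}[Proof of the Main Theorem]
By Lemmas~\ref{lem:global} and~\ref{lem:wandering}, $f$ is a transcendental entire function with a simply connected wandering domain $U\supset\D_r$. By Lemma~\ref{lem:avoid}, the connected sets $D_0\setminus\{0\}$ and $A_0$ lie in components $W_1$ and $W_2$ of $U\cap\widehat F(f)$. That $W_1\ne W_2$ will follow from (a) and (b).

\smallskip
(a) For $n\ge0$, the point $2\pi n+c_n$ is critical, and $2\pi n$ lies on the orbit of the critical point $-2\pi$. Both belong to $\GO(S(f))$, which no orbit starting in $W_1$ can meet. So the functions $\Phi_n/c_n$ omit $0$ and $1$ on $W_1$, and they form a normal family there. On $D_0$, Lemma~\ref{lem:local}(b),(c) gives $|\Phi_n/c_n|\le(3/16)^n$. By Vitali's principle, $\Phi_n/c_n\to0$ on all of $W_1$. Since $|c_n|\le\eps_n/3$, each $z\in W_1$ satisfies $\Phi_n(z)\in D_n$ for all large $n$. Consequently, for each $z\in V_1$ there are $m,n\ge0$ such that
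\[
  f^m(z)\in E_n:=2\pi n+D_n.
\]

A grand orbit has at most one point in $E_n$. Indeed, let $\zeta,\zeta'\in E_n$ satisfy $f^j(\zeta)=f^l(\zeta')$. This point lies in $B_{n+j}\cap B_{n+l}$, so $j=l$. As $f^j$ is injective on $E_n$ by Lemma~\ref{lem:local}(c), we get $\zeta=\zeta'$.

Thus any grand orbit meets the open neighborhood $f^{-m}(E_n)$ of $z$ in a subset of a single fiber of $f^m$. The fibers of a nonconstant entire function have no finite accumulation point, so no grand orbit accumulates at $z$.

\smallskip
(b) Let $z\in A_0$, and let $\Delta\subset A_0$ be any disk centered at $z$. Since $\Phi_n(\Delta)\subset A_n$, the function $\Phi_n$ has no zeros in $\Delta$. So we can write $\Phi_n=\Phi_n(z)e^{L_n}$, with $L_n$ holomorphic in $\Delta$ and $L_n(z)=0$. By Lemma~\ref{lem:local}(d) and the chain rule,
\[
  |zL_n'(z)|=\left|\frac{z\Phi_n'(z)}{\Phi_n(z)}\right|\ge\Bigl(\frac43\Bigr)^n\longrightarrow\infty.
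\]
Hence $(L_n)$ is not normal in $\Delta$. By Montel's theorem, some $L_n$ takes one of the values $\pm2\pi i$ at a point $z'\in\Delta$. Then $z'\ne z$ and $f^n(z')=f^n(z)$. Since $\Delta$ can be arbitrarily small, $z$ is an accumulation point of $\GO(z)$.
\end{proof}

\end{document}
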